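# Proof of a parity breaking phase transition in the d=3 Gross-Neveu model with one fermion species

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase transition is proven for the three dimensional Gross-Neveu model with a single two-component Dirac fermion, $N=1$. The lattice regularization is local, preserves parity exactly and has no doublers. At weak coupling the fermion stays massless and the susceptibility is finite. At strong coupling parity is spontaneously broken. For an interaction of range $\ell$, the squared order parameter stays within $O(1/\ell)$ of an explicit continuous curve on both sides of the transition. The results extend to every $N$. They require neither a truncation nor a positive fermion determinant.

---

Phase transitions of massless fermions are harder to establish than those of spin systems, since the functional integral need not define a probability measure. A basic example is the three dimensional Gross-Neveu (GN) model [1] with one two-component Dirac fermion, where a mass term breaks parity. Höfling, Nowak and Wetterich [2] found a second order transition in this model from a truncated renormalization group equation. Quantum Monte Carlo simulations have since supported this picture [3,4]. Under assumptions on the operator spectrum, the conformal bootstrap gives $1/\nu=1.275(7)$, $\eta_\sigma=0.3000(23)$ and $\eta_\psi=0.13722(24)$ [5]. None of these methods proves that a microscopic model has two phases. Rigorous work at strong coupling or in the ordered phase concerns large $N$ [6,7], or staggered fermions, which contain several species [8,9]. Recently Fabbri and Goller [10] proved long range order in $d=2$ for large even $N$. They need a positive determinant and leave odd $N$ open. For $N=1$ in $d=3$ the determinant is complex, and we know of no proof that the transition exists.

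In this letter we supply such a proof. At strong coupling we follow Salmhofer and Seiler [8] in combining an infrared bound [11,12] with a sum rule. At weak coupling we use the convergent fermionic renormalization group, as applied to Dirac points in [13]. Our comparison with the gap equation is in the spirit of [10,14]. The new element is that the lower bounds, which usually rest on a positive measure, are drawn from reflection positivity alone. We do not improve the exponents, and we obtain continuity of the transition only up to a small error.

The model lives on a cubic torus $\Lambda$ whose side $L$ is a multiple of 4, with antiperiodic fermions. The $\gamma_\mu$ are Pauli matrices. We use the overlap operator [15]

$$D=1+V,\qquad V(p)=\frac{i\gamma\cdot s+\beta}{\omega},\tag{1}$$

where $s_\mu=\sin p_\mu$, $\beta=2-\sum_\mu\cos p_\mu$ and $\omega=\sqrt{s^2+\beta^2}$. Since $\omega>0$, this operator is exponentially local. Its only zero is at $p=0$, where $D\simeq i\gamma\cdot p$. The action for $N$ species is

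$$\mathcal A=\sum_{j=1}^N\bar\psi_jD\psi_j-\frac G2\sum_{x,y}S_xJ(x-y)S_y,\qquad S_x=\sum_{j=1}^N\bar\psi_j(x)\big[(1-\tfrac12D)\psi_j\big](x).\tag{2}$$

Let $P$ be the reflection $x\mapsto-x$. The action is invariant under the lattice parity $\psi\mapsto-V^\dagger P\psi$, $\bar\psi\mapsto-\bar\psi P$ [16], which sends $S_x$ to $-S_{-x}$.

We consider two interaction kernels, with Fourier transforms

$$\hat J_\square(p)=\prod_\mu\cos^2\frac{p_\mu}2,\qquad \hat J_\ell(p)=\frac1{1+\ell^2\epsilon(p)},\qquad \epsilon(p)=2\sum_\mu(1-\cos p_\mu).\tag{3}$$

The first is the dual-site interaction used in simulations of the GN model [17], in which $S$ is averaged over the corners of each unit cube and then squared. The second has range $\ell>0$ and corresponds to a kinetic term for the auxiliary scalar. Both reduce to the local GN interaction in the classical continuum limit.

We write $\int_p$ for the normalized integral over the Brillouin zone. At finite $L$ it means $|\Lambda|^{-1}$ times the sum over the allowed nonzero momenta. The kernel enters our bounds through $J_0=J(0)$ and

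$$R=\int_p\frac{\hat J}{1-\hat J}.\tag{4}$$

For $L\to\infty$ these are Watson integrals [18]: $R_\square=\Gamma(\frac14)^4/4\pi^3-1=0.3932\ldots$ and $R_\ell=0.2527\ldots/\ell^2$.

Order is measured by

$$M_L^2=\frac{\hat S(0)}{|\Lambda|},\qquad \hat S(p)=G\sum_xe^{-ipx}\langle S_0S_x\rangle .\tag{5}$$

The free propagator between $(1-\frac12D)\psi$ and $\bar\psi$ is

$$C(p)=D(p)^{-1}-\frac12=\frac{-i\gamma\cdot s}{2(\omega+\beta)}.\tag{6}$$

It is odd in $p$ and anti-Hermitian, and $C^\dagger C=|C|^2$ is a scalar. With $\lambda=\sqrt G$ we define

$$f(m)=\int_p\ln\big(1+m^2|C|^2\big),\qquad U(\sigma)=\tfrac12\sigma^2-Nf(\lambda\sigma).\tag{7}$$

For $L=\infty$ the potential $U$ is strictly convex in $\sigma^2$. Let $y(G)$ be the value of $\sigma^2$ at its minimum. This function is continuous. It vanishes up to $G_0=(2N\int_p|C|^2)^{-1}$ and grows like $(G-G_0)^2$ just above $G_0$. Throughout, $K$ denotes constants that do not depend on $L$.

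**Theorem.** *For every $N\ge1$ and either kernel, the partition function is positive for all $G>0$, and the following statements hold.*

*(a) There is $G_->0$ such that $|M_L^2|\le K/L^3$ for $G<G_-$. The full propagator between $(1-\frac12D)\psi$ and $\bar\psi$ is then $C(p)(1+O(G))$, uniformly in $p$ and $L$.*

*(b) For $N=1$ and $J=J_\square$,*

$$\liminf_{L\to\infty}M_L^2\ \ge\ 0.606-\frac{360}G .\tag{8}$$

*For all $N$, both kernels and $G\ge1$, with $K$ independent of $G$,*

$$\liminf_{L\to\infty}M_L^2\ \ge\ 2N-R-\frac K{\sqrt G}.\tag{9}$$

*Whenever $\liminf M_L^2>0$, the free energy has a cusp at zero fermion mass.*

*(c) Let $J=J_\ell$ with $\ell\ge4$, and let $G$ lie in a compact subinterval of $(0,\infty)$. Then, with $K$ independent of $G$ and $\ell$,*

$$\limsup_{L\to\infty}\big|M_L^2-y(G)\big|\le \frac K\ell.\tag{10}$$

We begin the proof with a partial bosonization. Let $\mathsf E$ be the average over a centred Gaussian field $\sigma$ with covariance $J$, and $\langle\cdot\rangle_0$ the free fermion average. Normalized to the free theory, the partition function is

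$$Z=\mathsf E\big\langle e^{-\lambda(\sigma,S)}\big\rangle_0,\qquad \big\langle e^{-(u,S)}\big\rangle_0=\det(1+uC)^N .\tag{11}$$

Here $u$ acts as a multiplication operator. For real $u$ the complex conjugate of $\det(1+uC)$ is $\det(1-uC)$. Real observables that are even under $(\sigma,S)\mapsto(-\sigma,-S)$ therefore have real expectations. Parity and translation invariance give $\langle S_x\rangle=0$.

Our main tool is reflection positivity. For overlap fermions in four dimensions it is due to Kikukawa and Usui [19]. We derive the form needed here. Let $\theta x=(1-x_1,x_2,x_3)$, and let $\Lambda_+$ be the half torus $1\le x_1\le L/2$.

Fix the transverse momentum $p_\perp$ and put $\zeta=\cos p_1$, $t_0=\sqrt{1+s_\perp^2}$ and $\beta_\perp=2-\cos p_2-\cos p_3>0$. Then

$$\beta=\beta_\perp-\zeta,\qquad \omega^2=t_0^2-\zeta^2+\beta^2=t_0^2+\beta_\perp^2-2\beta_\perp\zeta .$$

For $\mathrm{Im}\,\zeta>0$, both $\omega$ and $\beta$ have negative imaginary part. For real $\zeta<t_0$ one has $\omega^2>(t_0-\beta_\perp)^2$. Moreover $\omega+\beta>0$ there, because $\omega>|\beta|$ for $|\zeta|<t_0$ and $\beta>0$ for $\zeta\le-t_0$. Hence $1/(\omega+\beta)$ is analytic off $[t_0,\infty)$, maps the upper half plane to itself, and behaves as $-1/\zeta$ at infinity. The Herglotz representation gives

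$$\frac1{\omega+\beta}=\int\frac{d\rho(E)}{\cosh E-\cos p_1},\tag{12}$$

where $\rho$ is a probability measure supported on $\sinh E\ge|s_\perp|$. Summing over antiperiodic $p_1$, we find for $1\le n\le L-1$

$$C(n,p_\perp)\gamma_1=\int d\rho\;\frac{e^{-En}\,\Pi_-+e^{-E(L-n)}\,\Pi_+}{2\sinh E\,(1+e^{-EL})},\qquad \Pi_\pm=\sinh E\pm i(\gamma\cdot s_\perp)\gamma_1 .\tag{13}$$

The matrices $\Pi_\pm$ are Hermitian, and their eigenvalues $\sinh E\pm|s_\perp|$ are nonnegative. Setting $n=x_1+y_1-1$ shows that $B(x,y)=C(x-\theta y)\gamma_1$ is a positive semidefinite operator on $\Lambda_+$.

Identify spinors on the other half of the torus with spinors on $\Lambda_+$ by means of $\gamma_1\theta$. This map anticommutes with $C$, so $C$ takes the block form $\left(\begin{smallmatrix}A&B\\-B&A^\dagger\end{smallmatrix}\right)$. Let the real mass field be $u$ on $\Lambda_+$ and $v\circ\theta$ on the other half. The Schur complement formula gives its determinant as

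$$\det(1+uA)\;\overline{\det(1+vA)}\;\det(1+X_v^\dagger X_u),\qquad X_u=B^{1/2}(1+uA)^{-1}uB^{1/2}.\tag{14}$$

The last factor equals $\sum_k\mathrm{tr}\,(\wedge^kX_v)^\dagger\wedge^kX_u$. Thus (14) is a positive semidefinite kernel in $(u,v)$, with singular $1+uA$ covered by continuity. Its $N$th power is positive semidefinite too, by the Schur product theorem. Since $S_x^{2N+1}=0$, every polynomial in $S$ is a finite combination of exponentials $e^{-(u,S)}$ with real $u$. This proves reflection positivity of $\langle\cdot\rangle_0$ on functions of $S$.

The Gaussian average is reflection positive as well, because $J(x-\theta y)$ is positive semidefinite on $\Lambda_+$. For $J_\square$ this kernel is diagonal in $x_1,y_1$ and nonnegative in $p_\perp$. For $J_\ell$ at fixed $p_\perp$ it is a positive multiple of $e^{-En}+e^{-E(L-n)}$ for some $E>0$. The combined average and the interacting expectation inherit the property, for every plane between lattice sites.

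We may therefore use the chessboard estimate [12], which requires no positivity of the measure. For real site weights $w_x(\sigma_x,S_x)$ it states that

$$\Big|\mathsf E\big\langle\prod_xw_x\big\rangle_0\Big|\le\prod_xz[w_x],\qquad z[w]=\Big(\mathsf E\big\langle\prod_xw(\sigma_x,S_x)\big\rangle_0\Big)^{1/|\Lambda|}\ge0 .\tag{15}$$

It also holds with pairs of neighbouring sites in place of sites, a complex weight being conjugated by each reflection. We write $z=z[e^{-\lambda\sigma S}]=Z^{1/|\Lambda|}$. Taking $w_x=e^{-u_xS_x}$ with real $u$ gives

$$|\det(1+uC)|\le\exp\sum_xf(u_x).\tag{16}$$

A lower bound on $Z$ cannot be taken from Jensen's inequality, since the determinant is complex. We obtain one by reading (15) backwards. Let $a\ge0$, $m=\lambda a$ and $g=e^{a\sigma-mS}$, so that $z[g]=e^{a^2/2+Nf(m)}$. In the background $g$ the fermions are free with mass $m$. Their propagator at coincident points is the scalar

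$$c_m=\int_p\frac{m|C|^2}{1+m^2|C|^2},\qquad 0\le mc_m\le1 .$$

Also $\sigma_0=a+\xi$, where $\xi$ is centred Gaussian with variance $J_0$. Replacing $g$ by $e^{-\lambda\sigma S}$ at the origin alone multiplies the integral by

$$\mathsf E\big[e^{-a(a+\xi)}(1+\lambda c_m\xi)^{2N}\big]=e^{-a^2+a^2J_0/2}\,\mathsf E\big[(1-mc_mJ_0+\lambda c_m\xi)^{2N}\big].$$

The last average is a real Gaussian integral of a convex function, so it is at least $(1-J_0)^{2N}$. By (15), the whole factor is at most $z/z[g]$. Therefore

$$z\ \ge\ (1-J_0)^{2N}\exp\Big\{Nf(\lambda a)-\tfrac12(1-J_0)a^2\Big\}\qquad\text{for all }a\ge0 .\tag{17}$$

In particular $Z>0$.

The infrared bound follows from the weights $w_x=\exp\{a_x\sigma_x-\frac12a_x^2-\lambda(\sigma_x-a_x)S_x\}$ with real $a_x$. A Gaussian shift by $Ja$ gives

$$\mathsf E\big\langle\prod_xw_x\big\rangle_0=Z\,e^{-(a,(1-J)a)/2}\,\big\langle e^{\lambda((1-J)a,S)}\big\rangle .$$

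For constant $a$ this equals $Z$, because $\hat J(0)=1$. By (15) its modulus is at most $Z$ for every $a$. Expanding to second order in $a$ yields

$$\hat S(p)\le\frac1{1-\hat J(p)},\qquad p\ne0 .\tag{18}$$

For the sum rule we rescale the Yukawa coupling at the origin by a factor $u$ and define

$$Q(u)=\big\langle e^{(1-u)\lambda\sigma_0S_0}\big\rangle=\sum_{k=0}^{2N}Q_ku^k,\qquad Q(1)=1 .$$

This polynomial is real. Gaussian integration by parts gives $Q'(1)=-\lambda\langle\sigma_0S_0\rangle=|\Lambda|^{-1}\sum_p\hat J(p)\hat S(p)$. Since $\hat J\ge0$, (18) implies

$$M_L^2\ \ge\ Q'(1)-R .\tag{19}$$

We now specialize to $N=1$, where $Q$ is quadratic. By (15), $|Q(u)|\le z[e^{-u\lambda\sigma S}]/z$. At $u=0$ this gives $|Q_0|\le1/z$. At $u=-1$ the symmetry $\sigma\mapsto-\sigma$ of the Gaussian average gives $|1-2Q_1|=|Q(-1)|\le1$, and so $Q_1\le1$. Hence

$$Q'(1)=2-2Q_0-Q_1\ge1-\frac2z .\tag{20}$$

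It remains to evaluate (17) for $L\to\infty$. We have $f(m)\ge\ln(cm^2)$ with $\ln c=\int_p\ln|C|^2$. The arithmetic-geometric mean inequality gives $\int_p\ln s^2\ge\ln\frac34$. From $\int_p\beta=2$ and $\int_p\omega^2=7$ we get $\int_p\ln(\omega+\beta)\le\ln(2+\sqrt7)$. Thus

$$c\ge\frac3{16(2+\sqrt7)^2}>0.00868 .$$

For $J_\square$ one has $J_0=1/8$. Choosing $a^2=16/7$ in (17) gives

$$\liminf_{L\to\infty} z\ \ge\ \frac{7c}{4e}\,G>\frac G{180}.$$

Together with (19), (20) and $R_\square<0.394$, this proves (8).

For general $N$ we estimate the coefficients of $Q$ separately. The rows of $C$ have squared norm $\int_p|C|^2\le K$. Hadamard's inequality then gives $|\det(1+uC)|\le\prod_x(1+K|u_x|)^2$ for complex $u$. Moreover $\hat J\le1$ implies $\mathsf E\,e^{(\sigma,\sigma)/4}\le2^{|\Lambda|/2}$. Cauchy's estimate in each $u_x$ now shows, for $k\le2N$, that

$$z[\sigma^kS^k]\le K,\qquad z[S^ke^{-\lambda\sigma S}]\le K(G).\tag{21}$$

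Equation (17) with $a=1$ gives $\liminf z\ge\lambda^{2N}/K$. By (15) we have $|Q_k|\le K\lambda^k/z$, and so $\limsup|Q_k|\le K\lambda^{k-2N}$. Inserting

$$Q'(1)=2N-\sum_{k<2N}(2N-k)\,Q_k$$

into (19) proves (9).

With a complex weight, the step from long range order to a cusp needs its own argument. Add a mass term $h\sum_xS_x$ to the action and put $\mathcal P(h)=\ln z[e^{-\lambda\sigma S-hS}]$. Let $\varphi(h)$ be the average of $\langle\exp(-h\sum_{x\in X}S_x)\rangle$ over all $n$-point subsets $X\subset\Lambda$. This function is even by parity, and hence real. By (15),

$$\varphi(h)\le e^{n(\mathcal P(h)-\mathcal P(0))} .$$

By (15), (17) and (21), its $k$th derivative at zero is at most $(Kn)^k$ in modulus. If $M^2=\liminf M_L^2>0$, then for $L\to\infty$ its second derivative at zero is at least $n(n-1)M^2/G-Kn$.

Take $n=\lfloor t/|h|\rfloor$, with $t>0$ fixed and so small that the $O(t^4)$ remainder is below $t^2M^2/8G$. For all sufficiently small $h$ we then have $\liminf\varphi(h)\ge1+t^2M^2/4G$, and therefore

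$$\liminf_{L\to\infty}\big(\mathcal P(h)-\mathcal P(0)\big)\ \ge\ \frac{|h|}t\,\ln\Big(1+\frac{t^2M^2}{4G}\Big).\tag{22}$$

Parity is thus spontaneously broken. This completes the proof of (b).

We turn to the shape of the transition for $J=J_\ell$, where $J_0\le R+o(1)\le K/\ell^2$. Here and below $o(1)$ refers to $L\to\infty$. Let $\Gamma(x)=\langle\sigma_0\sigma_x\rangle$. Integration by parts gives $\hat\Gamma=\hat J+\hat J^2\hat S$. Hence $\hat\Gamma(0)=1+|\Lambda|M_L^2$, and (18) gives $\hat\Gamma(p)\le\hat J/(1-\hat J)$ for $p\neq0$.

For $x,x'\in\Lambda_+$, reflection positivity implies

$$|\Gamma(x-\theta x')|^2\le\Gamma\big((2x_1-1)e_1\big)\,\Gamma\big((2x_1'-1)e_1\big).$$

So $\Gamma(ne_1)$ is nonnegative and log-convex on $n=1,3,\dots,L-1$. Its two end values coincide, and its maximum is therefore $\Gamma(e_1)$. By cubic symmetry, $|\Gamma(x)|\le\Gamma(e_1)$ for all $x\ne0$. We conclude that

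$$\Gamma(0)-R-\frac1{|\Lambda|}\ \le\ M_L^2\ \le\ \Gamma(e_1)+\frac{\Gamma(0)}{|\Lambda|}.\tag{23}$$

The two numbers $\Gamma(0)$ and $\Gamma(e_1)$ are the expectations of

$$F=\tfrac12(\sigma_0^2+\sigma_{e_1}^2)-\tfrac\alpha2(\sigma_0-\sigma_{e_1})^2,\qquad\alpha=0,1 .$$

Let $t$ be complex with $|t|\le\frac14$. Put $\tau=\mathrm{Re}\,t$ and $U_\tau=U-\frac12\tau\sigma^2$. The chessboard estimate for pairs, followed by (16), gives

$$\big|\langle e^{tF}\rangle\big|^{|\Lambda|/2}\le\frac1Z\,\mathsf E\exp\Big\{\tfrac12\big(\sigma,(1+|t|\epsilon)\sigma\big)-\sum_xU_\tau(\sigma_x)\Big\}.\tag{24}$$

Since $f$ grows only logarithmically, $U_\tau\ge\min U_\tau+\eta(\frac12\sigma^2-K)$ for $0<\eta\le\frac12$. We use this with $\eta=1/|\Lambda|$, which leaves a Gaussian integral. The zero mode contributes $|\Lambda|^{1/2}$. Every other mode contributes at most $[(1-\hat J)(1-|t|/\ell^2)]^{-1/2}$, and $-\int_p\ln(1-\hat J)\le R$. From (17) we have $\ln z\ge-\min U+2N\ln(1-J_0)$. Altogether,

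$$\ln\big|\langle e^{tF}\rangle\big|\le2(\min U-\min U_\tau)+\frac K{\ell^2}+o(1)\le y\tau+K\tau^2+\frac K{\ell^2}+o(1).\tag{25}$$

The second inequality holds because $U$ is uniformly convex in $\sigma^2$ on bounded sets.

The analytic function $e^{-yt}\langle e^{tF}\rangle$ equals 1 at $t=0$. By (25), its modulus on the disc $|t|\le1/\ell$ is at most $e^\delta$, with $\delta=K/\ell^2+o(1)$. The Schwarz-Pick lemma bounds its derivative at zero:

$$|\langle F\rangle-y|\le2\ell\sinh\delta\le\frac K\ell+o(1).$$

With (23) this proves (c).

Finally we treat weak coupling, by an untruncated renormalization group flow in discrete steps. We rename $(1-\frac12D)\psi$ as $\psi$. The free covariance is then $C$, and parity acts as $\psi(x)\mapsto\psi(-x)$, $\bar\psi(x)\mapsto-\bar\psi(-x)$. We include a small complex mass $h$.

Let $k_j=b^{-j}$ with $b=324$. Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=1$ for $|p|\le1$ and $\chi=0$ for $|p|\ge2$. Put $\chi_0=1$ and, for $j\ge1$, $\chi_j=\chi(p/k_j)$ and $\tilde\chi_j=\chi(p/2k_j)$. Then $C=\sum_jC_j$ with $C_j=(\chi_j-\chi_{j+1})C$. The sum is finite, because $|p|\ge\pi/L$. From $|\partial^nC|\le K_n|p|^{-1-n}$ we obtain

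$$\int_p|C_j|\le\kappa^2k_j^2,\qquad\sum_x|C_j(x)|\,(1+k_j|x|)\le\frac K{k_j},\tag{26}$$

with a constant $\kappa$. For a translation invariant even polynomial $W=\sum_XW(X)\psi_X$, where $X$ runs over lists of field labels, define

$$\|W\|_{j,\varrho}=\frac1{k_j^3|\Lambda|}\sum_X|W(X)|\,(\varrho k_j)^{|X|}\,(1+k_j\,\mathrm{diam}X).$$

We abbreviate $\|\cdot\|_j=\|\cdot\|_{j,3\kappa}$ and $\|\cdot\|'_j=\|\cdot\|_{j,\kappa}$.

We use the standard tree formula [20]. It writes a truncated expectation $\mathcal E_j^T$ with covariance $C_j$ as a sum over spanning trees. Each tree line carries a factor $C_j$. The remaining contractions form an average of Gram determinants, bounded by $\kappa k_j$ per field. The formula yields

$$\|\mathcal E_j^T(W_1,\dots,W_n)\|'_j\le n!\,K^{n-1}\prod_i\|W_i\|_j .\tag{27}$$

To see this, consider a vertex with $m$ fields and $d$ tree lines. Each of its other fields is either external or in the determinant. Apart from powers of $k_j$, the vertex therefore contributes

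$$\frac{m!}{(m-d)!}(2\kappa)^{m-d}\le d!\,\kappa^{-d}(3\kappa)^m .$$

The diameter weight is submultiplicative along the tree, and each line is summed with (26). For $n\ge2$, Cayley's formula gives $\sum_{\rm trees}\prod_id_i!\le8^n(n-2)!$. The powers of $k_j$ cancel.

Let $\mathcal R_jW(\phi)=-\ln\int d\mu_{C_j}(\psi)\,e^{-W(\phi+\psi)}$. At step $j$ the interaction is $q_j+W_j$, where $q_j$ is quadratic and $W_j$ has degree at least four. Initially $q_0=h\sum_xS_x$ and $\|W_0\|_0\le\varepsilon$, where $\varepsilon$ is a constant times $G$. Write

$$\mathcal R_j(q_j+W_j)=|\Lambda|e_j+q_j+r_j+v_j+W_{j+1}.$$

Here $e_j$ is a constant, $r_j$ is the quadratic part of $\mathcal R_jq_j-q_j$, and $v_j$ is the rest of the quadratic part. The Gaussian integral $\mathcal R_jq_j$ is diagonal in momentum, so $r_j(p)$ vanishes wherever $C_j(p)$ does. For small $\|q_j\|_j+\|W_j\|_j$, (27) gives

$$\|v_j+W_{j+1}\|_j'\le2\|W_j\|_j,\qquad\|r_j\|'_j\le K\|q_j\|_j^2,\qquad|e_j|\le Kk_j^3\big(\|q_j\|_j+\|W_j\|_j\big).\tag{28}$$

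The fields that remain to be integrated have momenta where $\tilde\chi_{j+1}=1$. We may thus set $q_{j+1}=\tilde\chi_{j+1}(q_j+r_j+v_j)$. The omitted quadratic piece depends only on the external field and passes unchanged through all later steps. Since $\tilde\chi_{j+1}r_i=0$ for $i<j$,

$$q_{j+1}=\tilde\chi_{j+1}\Big(h+r_j+\sum_{i\le j}v_i\Big).\tag{29}$$

We claim that, for a suitable $K_1$ and small $\varepsilon$, the data at step $j$ are analytic in $|h|\le\varepsilon k_j$ and satisfy

$$\|W_j\|_j\le2^{-j}\varepsilon,\qquad\|q_j\|_j\le K_1\varepsilon .\tag{30}$$

The proof is by induction on $j$. In degree $m\ge4$, passing from $\|\cdot\|'_j$ to $\|\cdot\|_{j+1}$ gains a factor $b^3(3/b)^m\le\frac14$. Together with (28), this propagates the first bound.

For the second bound, (28) shows that for $|h|\le\varepsilon k_i$

$$\sum_x|v_i(x)|\,(1+k_i|x|)\le K2^{-i}\varepsilon k_i .\tag{31}$$

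Parity gives $v_i(-x;h)=-v_i(x;-h)$. The part of $v_i$ that is even in $x$ therefore vanishes at $h=0$. By the Schwarz lemma, its sum (31) is at most $K2^{-i}|h|\le K2^{-i}\varepsilon k_{j+1}$.

The odd part has first moment at most $K2^{-i}\varepsilon$. In its convolution with the kernel of $\tilde\chi_{j+1}$, only the difference $\tilde\chi_{j+1}(x-x')-\tilde\chi_{j+1}(x+x')$ appears, and

$$\sum_x\big|\tilde\chi_{j+1}(x-x')-\tilde\chi_{j+1}(x+x')\big|\,(1+k_{j+1}|x|)\le Kk_{j+1}|x'| .$$

Each part thus contributes at most $K2^{-i}\varepsilon$ to $\|q_{j+1}\|_{j+1}$. Equation (29) now gives $\|q_{j+1}\|_{j+1}\le K\varepsilon+KK_1^2\varepsilon^2$, with $K$ independent of $K_1$. This closes the induction for $K_1=2K$ and small $\varepsilon$.

The free energy density is $\sum_je_j(h)$, and $|e_j|\le K\varepsilon k_j^3$ on $|h|\le\varepsilon k_j$. Cauchy's estimate gives $|e_j''(0)|\le Kk_j/\varepsilon$, which is summable in $j$. Hence $|\hat S(0)|\le K$ and $|M_L^2|\le K/L^3$.

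At $h=0$, the quadratic part of the final effective interaction is $\Sigma=\sum_j(r_j+v_j)$, with the omitted pieces restored. Each $v_j$ is odd in $x$, so (31) gives $|v_j(p)|\le K2^{-j}\varepsilon|p|$. At a given $p$, at most two of the $r_j$ are nonzero. For these, $|r_j(p)|\le K\varepsilon^2k_j\le Kb\,\varepsilon^2|p|$. Thus $|\Sigma(p)|\le K\varepsilon|p|$, and the full propagator is $C-C\Sigma C=C(1+O(G))$. This proves (a) and completes the proof of the theorem. ∎

Table I collects the resulting conditions for order. For $N=1$ with the dual-site interaction, the model is massless and symmetric at small $G$, and it breaks parity for all $G\ge600$. This value is only a sufficient bound. For $J_\ell$ with large $\ell$, order is already present just above the mean field coupling $G_0$.

| Kernel | $R$ | Order at large $G$ | Order at specified $G$ |
|---|---|---|---|
| $J_\square$ | $0.3932\ldots$ | all $N\ge1$ | $G\ge600$ for $N=1$ |
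| $J_\ell$ | $0.2527\ldots/\ell^2$ | $\ell^2\ge0.127/N$ | $G\ge G_0+K\ell^{-1/2}$ for large $\ell$, $G$ bounded |

TABLE I. Sufficient conditions for spontaneous parity breaking in three dimensions.

The existence of the transition reported in [2] is thereby established without approximation. Its order is settled only in part. By (10), a discontinuity of $M^2$ can be no larger than $2K/\ell$, but we have not excluded such a small jump, nor shown that there is only one transition. The strictly on-site kernel has $R=\infty$ and is not covered by (b). A proof of exact continuity, of a mass gap in the ordered phase, and of the critical exponents remains open.

---

[1] D. J. Gross and A. Neveu, Phys. Rev. D **10**, 3235 (1974).

[2] F. Höfling, C. Nowak and C. Wetterich, Phys. Rev. B **66**, 205111 (2002), cond-mat/0203588.

[3] S. M. Tabatabaei, A.-R. Negari, J. Maciejko and A. Vaezi, Phys. Rev. Lett. **128**, 225701 (2022).

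[4] Y. D. Liao and Z. Y. Meng, arXiv:2611.37075.

[5] R. S. Erramilli, L. V. Iliesiu, P. Kravchuk, A. Liu, D. Poland and D. Simmons-Duffin, JHEP **02** (2023) 036. Their $N=2$ counts Majorana fermions and is our $N=1$.

[6] C. de Calan, P. A. Faria da Veiga, J. Magnen and R. Sénéor, Phys. Rev. Lett. **66**, 3233 (1991).

[7] C. Kopper, J. Magnen and V. Rivasseau, Commun. Math. Phys. **169**, 121 (1995).

[8] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139**, 395 (1991).

[9] Y. Goto and T. Koma, arXiv:2209.06031 and arXiv:2412.19244.

[10] S. Fabbri and L. Goller, arXiv:2606.13075.

[11] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[12] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978), Sec. 4.

[13] A. Giuliani and V. Mastropietro, Commun. Math. Phys. **293**, 301 (2010).

[14] M. Biskup, L. Chayes and N. Crawford, J. Stat. Phys. **122**, 1139 (2006).

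[15] H. Neuberger, Phys. Lett. B **417**, 141 (1998); Y. Kikukawa and H. Neuberger, Nucl. Phys. B **513**, 735 (1998).

[16] W. Bietenholz and J. Nishimura, JHEP **07** (2001) 015, hep-lat/0012020.

[17] Y. Cohen, S. Elitzur and E. Rabinovici, Nucl. Phys. B **220**, 102 (1983); S. Hands, A. Kocić and J. B. Kogut, Ann. Phys. **224**, 29 (1993).

[18] G. N. Watson, Quart. J. Math. **10**, 266 (1939).

[19] Y. Kikukawa and K. Usui, Phys. Rev. D **82**, 114503 (2010), arXiv:1005.3751.

[20] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); A. Lesniewski, Commun. Math. Phys. **108**, 437 (1987). For an exposition see A. Giuliani, V. Mastropietro and S. Rychkov, JHEP **01** (2021) 026.
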